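\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathbb T^d}}
\newcommand{\B}{\mathbb B}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathscr C}
\newcommand{\ind}{\mathds 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Regularity of bilinear optimal controls]{Regularity of bilinear optimal controls:\\ a proof without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferreri, Mazari-Fouquer \& Prunier showed that the solutions of monotone bilinear elliptic control problems, with a volume constraint or a volume penalisation, are characteristic functions of sets whose boundary is smooth in dimension two. For the penalised problem in dimension $d\geq3$, they showed that it is smooth outside a set of dimension at most $d-2$. We give a short and self-contained proof of this theorem. The main step is that the set where the switch function lies within $t$ of its threshold has measure $O(t)$, which we obtain from a single explicit competitor. The proof uses no monotonicity formula, blow-up, shape derivative or dimension reduction. It also covers the volume constrained problem in dimension $d\geq 3$, which had been left open.
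\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Bilinear optimal control, bang-bang property, unstable free boundary problems.

\noindent\textbf{AMS-Subject Classification:} 35R35, 49J30, 49K20, 49N60.

\part{Introduction}

\section{Main results}

\subsection{Aim of the paper and informal statement}
We are interested in the problem
\begin{equation}\label{Eq:Bilinear}
\text{maximise }\int_\T\psi(x,\Theta_m),\qquad\text{where }-\Delta\Theta_m=m\Theta_m+B(x,\Theta_m),\quad\Theta_m>0.
\end{equation}
Here $\psi$ increases with $\Theta$, the control $m$ takes values in $[0;1]$, and $\int_\T m$ is either prescribed or penalised. The model case $B=-\Theta^2$, $\psi=\Theta$ asks which distribution of resources sustains the largest population.

The main theorem of Ferreri, Mazari-Fouquer \& Prunier \cite{FMP} states that optimal controls are characteristic functions $\ind_{E^*}$, and that the boundary of $E^*$ is $\Cc^{2,\gamma}$ when $d=2$. For the penalised problem, it also bounds the dimension of the singular set by $d-2$. Our aim is to derive all of this from one elementary measure estimate, which holds for the constrained and the penalised problem alike.

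\subsection{Mathematical setting and main theorem}

\subsubsection{The control problems}
Let $\T=\R^d/\mathbb Z^d$, $m_0\in(0;1)$, $c>0$, and
\[
\mathcal M_0:=\{m\in L^\infty(\T):\,0\le m\le1\},\qquad \mathcal M:=\Big\{m\in\mathcal M_0:\,\int_\T m=m_0\Big\}.
\]
Following \cite{FMP}, we work with $\theta=\ln\Theta$. A \emph{state} of $m\in\mathcal M_0$ is a function $\theta_m\in\bigcap_{s<\infty}W^{2,s}(\T)$ such that
\begin{equation}\label{Eq:State}
-\Delta\theta_m-|\n\theta_m|^2=m+Q(x,\theta_m)\quad\text{in }\T.
\end{equation}
We set $J(m):=\int_\T j(x,\theta_m)$ and consider the problems
\begin{equation}\label{Eq:Pc}\tag{$P_{\mathrm{constr}}$}
\max_{m\in\mathcal M}J(m)
\end{equation}
and
\begin{equation}\label{Eq:Pp}\tag{$P_{\mathrm{penal}}$}
\max_{m\in\mathcal M_0}\Big(J(m)-c\int_\T m\Big).
\end{equation}
The functions $Q=Q(x,u)$ and $j=j(x,u)$ are measurable in $x$ and $\Cc^2$ in $u$, and we assume that
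\begin{align}
&\partial_u^kQ\text{ and }\partial_u^kj\ (k=0,1,2)\text{ are bounded on bounded subsets of }\T\times\R,\label{H1}\tag{$C_1$}\\
&\partial_uQ\le0,\text{ and }\partial_uQ(\cdot,\theta)\not\equiv0\text{ for every state }\theta,\label{H2}\tag{$C_2$}\\
&\partial_uj\ge0,\text{ and }\partial_uj(\cdot,\theta)\not\equiv0\text{ for every state }\theta.\label{H3}\tag{$C_3$}
\end{align}
To pass from $\Cc^{1,\gamma}$ to $\Cc^{2,\gamma}$ regularity for a given $\gamma\in(0;1)$, and for this only, we use
\begin{equation}\label{H4}\tag{$C_4$}
Q,\ \partial_uQ\text{ and }\partial_uj\text{ are }\Cc^{0,\gamma}\text{ in }x,\text{ locally uniformly in }u.
\end{equation}

A control has at most one state (Lemma \ref{Le:Expansion}), and the maxima are taken over the controls that have one. For logistic non-linearities these are all the controls $m\not\equiv0$, see \cite{BHR}. This convention has no bearing on the proof: we only compare an optimiser with nearby controls, and we show that these have a state.

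The measure theoretic boundary of a set $E\subset\T$ is
\[
\partial^eE:=\{x\in\T:\ 0<|E\cap\B(x;r)|<|\B(x;r)|\text{ for all }r>0\}.
\]

\begin{theorem}\label{Th:Main}
Assume \eqref{H1}--\eqref{H3}, and let $m^*$ solve \eqref{Eq:Pc} or \eqref{Eq:Pp}.
\begin{enumerate}
\item \underline{Bang-bang property:} $m^*=\ind_{E^*}$ for some set $E^*$. If $d\ge2$, this set has finite perimeter.
\item \underline{Regularity in any dimension $d\geq2$:} there is a closed set $\mathcal S$, of upper Minkowski (hence Hausdorff) dimension at most $d-2$, such that $\partial^eE^*\setminus\mathcal S$ is a $\Cc^{1,\gamma}$ hypersurface for every $\gamma\in(0;1)$. This hypersurface is $\Cc^{2,\gamma}$ for every $\gamma$ for which \eqref{H4} holds.
\item \underline{Regularity in dimension two:} if $d=2$, then $\mathcal S=\emptyset$, and $\partial^eE^*$ is a finite union of disjoint simple closed curves with the regularity given in Point (2).
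\end{enumerate}
\end{theorem}

\subsubsection{Comparison with the two formulations in \cite{FMP}}
The main theorem of \cite{FMP} is stated twice. One version concerns \eqref{Eq:State} with $\partial_uQ<0$, so that \eqref{H2} holds.

The other version concerns \eqref{Eq:Bilinear}. It assumes that $B(x,\Theta)/\Theta$ decreases in $\Theta$ and that the operator $-\Delta-m-\partial_\Theta B(x,\Theta_m)$ has a positive first eigenvalue. We recover it by setting $Q(x,u):=e^{-u}B(x,e^u)$ and $j(x,u):=\psi(x,e^u)$. Indeed, $\partial_uQ\leq0$ and $\partial_\Theta B=Q+\partial_uQ$. If $\partial_uQ(\cdot,\theta_m)$ vanished identically, $\Theta_m$ would belong to the kernel of the above operator. Thus \eqref{H2} holds here too.

\begin{remark}[On the dependence of the data on $x$]\label{Re:Assumptions}
When $Q$ and $j$ do not depend on $x$, \eqref{H3} is the monotonicity assumption of \cite{FMP} and \eqref{H4} is automatic. In general, they spell out two properties that the proof in \cite{FMP} uses but its list of assumptions omits.
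\begin{enumerate}
\item There, the condition $\partial_uj(\cdot,u)\not\equiv0$ is written for constants $u$. It is then applied with $u=\theta_m$ to show that the switch function is positive.
\item There, the data are only required to be bounded in $x$. The function $b$ of \eqref{Eq:b} below (denoted by $-g$ in \cite{FMP}) is nevertheless used as an element of $W^{1,s}$ for all $s<\infty$. We need less, namely $b\in\Cc^{0,\gamma}$, and this is our only use of \eqref{H4}.
\end{enumerate}
Neither property can be dispensed with. Appendix \ref{Ap:Examples} shows that the bang-bang property fails without the first one, and that $\Cc^{2,\gamma}$ regularity fails without the second one.
\end{remark}

\subsection{Main ideas of the proof}
Let $\eta$ be the switch function minus the Lagrange multiplier. Its Laplacian is bounded, $m^*=1$ where $\eta>0$, and $m^*=0$ where $\eta<0$. The singular set is $\mathcal S=\{\eta=0\}\cap\{\n\eta=0\}$.

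Changing $m^*$ into $m^*+h$ costs $\int|\eta h|$ at first order. Up to a lower order term, it gains at least a multiple of $\|h\|_{W^{-1,2}}^2$ at second order. Let us switch the control off (or on) in $\{|\eta|\le t\}\cap\B(x_0;r)$, and call $v$ the mass involved. The cost is at most $tv$, while the gain is at least of order $v^2$ divided by the capacity of $\B(x_0;r)$. If the volume is prescribed, it can be restored away from $x_0$ at a cost $O(v^2)$. This is negligible compared with the gain, because points have zero capacity. Optimality therefore forces
\begin{equation}\label{Eq:Rough}
|\{|\eta|\le t\}\cap\B(x_0;r)|\le\e(r)\,t,\qquad\e(r)\underset{r\to0^+}\longrightarrow0.
\end{equation}
Since $\eta$ vanishes almost quadratically on $\mathcal S$, this gives $\dim\mathcal S\le d-2$. In the plane, \eqref{Eq:Rough} and the Harnack inequality force $\eta$ to vanish somewhere on each small circle around a singular point. Integrating over these circles then contradicts \eqref{Eq:Rough}.

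\subsection{Plan of the article}
Part \ref{Pa:OC} contains the optimality conditions. Estimate \eqref{Eq:Rough} and the bang-bang property are proved in Part \ref{Pa:ND}, and the regularity statements in Part \ref{Pa:Reg}. No result of \cite{FMP} is used. The only elliptic theory we need is classical and linear: $W^{2,s}$ and Schauder estimates, the maximum principle and the Harnack inequality \cite{GM,GT}.

\subsection{Notational conventions}
\begin{itemize}
\item Integrals and norms are taken over $\T$ unless another domain is indicated.
\item $X\lesssim Y$ and $X=O(Y)$ stand for $X\le CY$ and $|X|\le CY$. The constant $C$ may depend on the data, on $m^*$ and on a fixed point $x_0$, but not on the perturbation $h$ or on the parameters $r,t,v$.
\item $W^{-1,2}$ is the dual of $W^{1,2}(\T)$. We also use the norm $\|h\|_*:=\sup\{\int h\zeta:\,\|\zeta\|_{\Cc^1}\le1\}$, which satisfies $\|h\|_*\le\|h\|_{L^1}$.
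\end{itemize}

\section{References, comments and open problems}

\subsection{Bibliographical references}

\subsubsection{Bilinear control problems}
Mazari, Nadin \& Privat \cite{MNP} proved the bang-bang property for the total population size, by showing that the second variation is positive on oscillating perturbations. The logarithmic formulation and the $W^{-1,2}$ optimality condition come from \cite{FMP}, where the latter is stated for perturbations supported in one small ball. Theorem \ref{Th:OC} below is a variant of that condition with no restriction on the support, which allows us to restore the volume elsewhere. Adjusting a volume away from the point under study is a familiar device in isoperimetric problems, going back to Almgren; see \cite{Maggi}.

\subsubsection{Unstable free boundary problems}
The equation satisfied by $\eta$ is of the type studied by Monneau \& Weiss \cite{MW} and, for composite membranes, by Chanillo \& Kenig \cite{CK} and Chanillo, Kenig \& To \cite{CKT}. The equation alone does not prevent singularities in the plane \cite{AW}.

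In \cite{MW,CKT,FMP}, stability is used to bound integrals of $1/|\n\eta|$ over \emph{regular} pieces of the free boundary, and blow-up analysis is needed to find such pieces near a singular point. In \cite{FMP} this involves a Weiss formula, the non-degeneracy and classification of blow-ups, and the density of points of intermediate density. It is followed by a count of the regular curves and by a dimension reduction. Estimate \eqref{Eq:Rough} is, through the coarea formula, a counterpart of the bound on $\int1/|\n\eta|$ that requires no regularity, and this is why all these steps can be skipped.

We borrow two further ideas. The divergent integral that ends our two-dimensional argument is that of \cite[Lemma 3.2]{CKT}. At non-critical points, we replace the hodograph transform of \cite{CGK,FMP} with the equation satisfied by a quotient of two derivatives. Such quotients are well known from the De Giorgi conjecture \cite{AC} and from the obstacle problem \cite{DS}.

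\subsubsection{The measure condition in bang-bang control}
The inequality $|\{|\eta|\le t\}|\lesssim t$ is a standard \emph{hypothesis} in the numerical and second-order analysis of bang-bang controls; see Deckelnick \& Hinze \cite{DH} and Casas, Wachsmuth \& Wachsmuth \cite{CWW}. For the present problems, we show that it follows from optimality.

\subsection{Further comments}
Besides the theorem of \cite{FMP}, Theorem \ref{Th:Main} contains the constrained case for $d\ge3$, the finiteness of the perimeter for $d\geq3$, and a bound on the Minkowski dimension. The proof applies verbatim to local maximisers in the $L^1$ topology. We do not know whether the bound $d-2$ is sharp when $d\ge3$.

\part{From optimal control to a free boundary problem}\label{Pa:OC}

\section*{Plan of the part}
We define the switch function, expand $J$ around an optimiser, and read off the optimality conditions. From now on \eqref{H1}--\eqref{H3} hold, $m^*$ solves \eqref{Eq:Pc} or \eqref{Eq:Pp}, and $\theta:=\theta_{m^*}$. A perturbation $h$ is \emph{admissible} if $m^*+h$ belongs to $\mathcal M$ in the first case, and to $\mathcal M_0$ in the second.

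\section{Optimality conditions}

\subsection{Main result}

\begin{theorem}\label{Th:OC}
There exist a positive function $p\in\bigcap_{s<\infty}W^{2,s}(\T)$ and $\lambda\in\R$ such that $\eta:=p-\lambda$ has the following properties.
\begin{enumerate}
\item \underline{Equation:} $-\Delta\eta=2p\,m^*+b\in L^\infty(\T)$, where
\begin{equation}\label{Eq:b}
b:=\partial_uj(\cdot,\theta)+p\,\partial_uQ(\cdot,\theta)-2\n p\cdot\n\theta+2p\big(|\n\theta|^2+Q(\cdot,\theta)\big).
\end{equation}
\item \underline{First-order condition:} $m^*=1$ a.e. in $\{\eta>0\}$ and $m^*=0$ a.e. in $\{\eta<0\}$.
\item \underline{Second-order condition:} there is $\delta>0$ such that every admissible $h$ with $\|h\|_{L^1}\le\delta$ satisfies
\begin{equation}\label{Eq:OC2}
\|h\|_{W^{-1,2}}^2\lesssim\int|\eta h|+\|h\|_*^2.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, $\eta\in\Cc^{1,\gamma}(\T)$ for every $\gamma\in(0;1)$.

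\subsection{The switch function}
Set $q:=-\partial_uQ(\cdot,\theta)$, so that $q\ge0$ and $q\not\equiv0$. The linearisation of \eqref{Eq:State} is $L:=-\Delta-2\n\theta\cdot\n+q$, and
\begin{equation}\label{Eq:Sym}
\int e^{2\theta}z\,Lw=\int e^{2\theta}(\n z\cdot\n w+qzw).
\end{equation}
Let $s\in[d+1;+\infty)$. The operator $L:W^{2,s}\to L^s$ is a compact perturbation of $-\Delta+1$ and is injective by \eqref{Eq:Sym}, so it is an isomorphism. For $f\in L^\infty(\T)$, we define $p_f:=e^{2\theta}L^{-1}(e^{-2\theta}f)$. The symmetry of \eqref{Eq:Sym} and the Sobolev embedding give
\begin{equation}\label{Eq:Duality}
\int fw=\int p_f\,Lw\quad\text{for all }w\in W^{2,2}(\T),\qquad\|p_f\|_{\Cc^1}\lesssim\|f\|_{L^\infty}.
\end{equation}

The \emph{switch function} is $p:=p_f$ with $f=\partial_uj(\cdot,\theta)$. By \eqref{H3}, the function $w=e^{-2\theta}p$ satisfies $Lw\ge0$ and $Lw\not\equiv0$. Taking $z=w_-$ in \eqref{Eq:Sym} shows that $w\ge0$, and the strong maximum principle gives
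\begin{equation}\label{Eq:Positive}
\min_\T p>0.
\end{equation}

\subsection{Expansion of the criterion}

\begin{lemma}\label{Le:Expansion}
A control has at most one state. If $h$ is admissible and $\|h\|_{L^1}$ is small enough, then $m^*+h$ has a state $\theta+w$, with $\|w\|_{\Cc^1}\lesssim\|h\|_{L^{d+1}}\le\|h\|_{L^1}^{1/(d+1)}$, and
\begin{gather}
Lw=h+|\n w|^2+O(w^2)\quad\text{a.e.},\label{Eq:w}\\
J(m^*+h)-J(m^*)=\int ph+\int p|\n w|^2+O\big(\|w\|_{L^2}^2\big).\label{Eq:Expansion}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Expansion}]
If $\theta_1,\theta_2$ are states of the same control, then
\[
-\n\cdot\big(e^{\theta_1+\theta_2}\n(\theta_1-\theta_2)\big)=e^{\theta_1+\theta_2}\big(Q(\cdot,\theta_1)-Q(\cdot,\theta_2)\big).
\]
Testing with $\theta_1-\theta_2$ and using $\partial_uQ\le0$, we see that $\theta_1-\theta_2$ is constant. Hence $Q(\cdot,\theta_1)=Q(\cdot,\theta_2)$, and the constant is zero by \eqref{H2}.

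By \eqref{H1}, the map $u\mapsto-\Delta u-|\n u|^2-Q(\cdot,u)$ is $\Cc^1$ from $W^{2,d+1}$ to $L^{d+1}$, and its differential at $\theta$ is $L$. The inverse function theorem provides a solution $\theta+w$ of \eqref{Eq:State} for the control $m^*+h$, with $\|w\|_{\Cc^1}\lesssim\|w\|_{W^{2,d+1}}\lesssim\|h\|_{L^{d+1}}$. Its Laplacian is bounded, so it is a state. Subtracting the equations of $\theta+w$ and $\theta$ gives \eqref{Eq:w}. Finally, by Taylor's formula and \eqref{Eq:Duality},
\[
J(m^*+h)-J(m^*)=\int\partial_uj(\cdot,\theta)\,w+O\big(\|w\|_{L^2}^2\big)=\int p\,Lw+O\big(\|w\|_{L^2}^2\big),
\]
and \eqref{Eq:Expansion} follows from \eqref{Eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:OC}]
\emph{Point (1).} By \eqref{Eq:Duality}, $-\Delta p+2\n\cdot(p\n\theta)+qp=\partial_uj(\cdot,\theta)$. We expand the divergence and use \eqref{Eq:State} to eliminate $\Delta\theta$.

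\emph{Point (2).} For \eqref{Eq:Pp}, let $\lambda:=c$. For \eqref{Eq:Pc}, choose $\lambda$ such that $|\{p>\lambda\}|\le m_0\le|\{p\ge\lambda\}|$. In both cases, optimality means that $J(m^*+h)-J(m^*)\le\lambda\int h$ for admissible $h$. For $h$ as in Lemma \ref{Le:Expansion}, this gives
\begin{equation}\label{Eq:Optimality}
\int\eta h+\int p|\n w|^2\lesssim\|w\|_{L^2}^2.
\end{equation}
Applying this to $\tau h$ and letting $\tau\to0^+$, we find $\int\eta h\le0$ for every admissible $h$. By the choice of $\lambda$, there is an admissible $h$ such that $m^*+h$ equals $1$ in $\{\eta>0\}$ and $0$ in $\{\eta<0\}$. It satisfies $\eta h\ge0$, hence $\eta h=0$ a.e., which is Point (2).

\emph{Point (3).} By Point (2), $\eta h=-|\eta h|$ for every admissible $h$. We combine \eqref{Eq:Optimality} with \eqref{Eq:Positive} and the interpolation inequality $\|w\|_{L^2}^2\le\e\|\n w\|_{L^2}^2+C_\e\|w\|_{L^1}^2$ to get
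\[
\|w\|_{W^{1,2}}^2\lesssim\int|\eta h|+\|w\|_{L^1}^2.
\]
Next, \eqref{Eq:Duality} with $f=\operatorname{sign}(w)$ and \eqref{Eq:w} give
\[
\|w\|_{L^1}\lesssim\|h\|_*+\|w\|_{W^{1,2}}^2.
\]
We insert this in the previous inequality. If $\delta$ is small, so is $\|w\|_{\Cc^1}$, and the term $\|w\|_{W^{1,2}}^4$ is absorbed by the left-hand side. Thus $\|w\|_{W^{1,2}}^2\lesssim\int|\eta h|+\|h\|_*^2$. To conclude, note that \eqref{Eq:w} and $\|w\|_{\Cc^1}\le1$ imply $\|h\|_{W^{-1,2}}\lesssim\|w\|_{W^{1,2}}$.
\end{proof}

\part{Non-degeneracy and the bang-bang property}\label{Pa:ND}

\section*{Plan of the part}
Section \ref{Se:Layers} contains the central estimate of the paper. In Section \ref{Se:BangBang} we deduce Point (1) of Theorem \ref{Th:Main}.

\section{Non-degeneracy in measure}\label{Se:Layers}

\subsection{Main result}

\begin{theorem}\label{Th:Layers}
Let $d\ge2$. For every $x_0\in\T$ and $\e>0$, there is $r>0$ such that
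\begin{equation}\label{Eq:Local}
\forall t\ge0,\qquad|\{|\eta|\le t\}\cap\B(x_0;r)|\le\e t.
\end{equation}
Consequently, by compactness of $\T$,
\begin{equation}\label{Eq:Global}
\forall t\ge0,\qquad|\{|\eta|\le t\}|\lesssim t.
\end{equation}
\end{theorem}

\subsection{Restoring the volume}
The following lemma is the only additional work required by the volume constraint. It says that a mass $v$ can be removed or added, away from a given point, at a cost $O(v^2)$.

\begin{lemma}\label{Le:Volume}
Let $d\geq2$, let $m^*$ solve \eqref{Eq:Pc}, and let $x_0\in\T$ and $\nu\in\{m^*,1-m^*\}$. There is $\rho\in(0;\frac12)$ such that, for every small enough $v\ge0$, some function $k$ satisfies
\[
0\le k\le\nu,\qquad k=0\text{ in }\B(x_0;\rho),\qquad\int k=v,\qquad\int|\eta|k\lesssim v^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Volume}]
We treat $\nu=m^*$; for the other case, replace $(m^*,\eta)$ with $(1-m^*,-\eta)$. Write $\Omega:=\T\setminus\overline\B(x_0;\rho)$. It is enough to find $\rho,\kappa>0$ such that
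\begin{equation}\label{Eq:Reservoir}
\int_{\Omega\cap\{|\eta|\le t\}}m^*\ge\kappa t\quad\text{for all small }t>0.
\end{equation}
Indeed, we can then take $k:=\sigma m^*\ind_{\Omega\cap\{|\eta|\le v/\kappa\}}$ with a suitable $\sigma\in[0;1]$.

If $\int_{\{\eta=0\}}m^*>0$, then \eqref{Eq:Reservoir} is clear for small $\rho$. Otherwise $m^*=\ind_{\{\eta>0\}}$, so that $|\{\eta>0\}|=m_0\in(0;1)$. We fix $\rho,t_0>0$ so small that $\Omega\cap\{\eta\le0\}$ and $\Omega\cap\{\eta\ge t_0\}$ both have positive measure. For $0<t\le t_0$, the function $u:=\min(\eta_+,t)$ equals $0$ on the first set and $t$ on the second. Let $\bar u$ be its mean over $\Omega$. The Poincar\'e inequality in the smooth connected set $\Omega$ gives
\[
t\lesssim\int_\Omega|u-\bar u|\lesssim\int_\Omega|\n u|\le\|\n\eta\|_{L^\infty}\,|\Omega\cap\{0<\eta<t\}|,
\]
which implies \eqref{Eq:Reservoir}.
\end{proof}

\subsection{The competitor}

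\begin{proof}[Proof of Theorem \ref{Th:Layers}]
Fix $\mu\in\{m^*,1-m^*\}$ and set
\[
A:=\{|\eta|\le t\}\cap\B(x_0;r),\qquad v:=\int_A\mu\le|\B(x_0;r)|.
\]
The two values of $v$ add up to $|A|$. It thus suffices to show that $v\le\e t/2$ when $r$ is small enough, uniformly in $t$.

For \eqref{Eq:Pc}, let $\rho$ and $k$ be given by Lemma \ref{Le:Volume} with $\nu=1-\mu$. For \eqref{Eq:Pp}, let $\rho:=\frac14$ and $k:=0$. We take $r<\rho$ and define
\[
h:=\begin{cases}k-\mu\ind_A&\text{if }\mu=m^*,\\ \mu\ind_A-k&\text{if }\mu=1-m^*.\end{cases}
\]
This perturbation is admissible and, for small $r$,
\[
\|h\|_*\le\|h\|_{L^1}\le2v\le\delta,\qquad\int|\eta h|\lesssim tv+v^2.
\]
We test it against the cut-off
\[
\phi_r(x):=\min\left(1,\frac{\ln_+(\rho/|x-x_0|)}{\ln(\rho/r)}\right),
\]
which equals $1$ on $A$ and vanishes wherever $k\ne0$. By \eqref{Eq:OC2},
\[
v^2=\Big(\int h\phi_r\Big)^2\le\|\phi_r\|_{W^{1,2}}^2\|h\|_{W^{-1,2}}^2\le C\|\phi_r\|_{W^{1,2}}^2\,(tv+v^2),
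\]
with $C$ independent of $r$ and $t$. Since $d\ge2$, we have $\int|\n\phi_r|^2\lesssim1/\ln(\rho/r)$, and $\|\phi_r\|_{W^{1,2}}\to0$ as $r\to0^+$. As soon as $C\|\phi_r\|_{W^{1,2}}^2\le\min(\frac12,\frac\e4)$, we obtain $v\le\e t/2$.
\end{proof}

\section{The bang-bang property}\label{Se:BangBang}

\begin{proof}[Proof of Theorem \ref{Th:Main}, Point (1)]
Let $d\ge2$. Taking $t=0$ in \eqref{Eq:Global} gives $|\{\eta=0\}|=0$, and so
\begin{equation}\label{Eq:E}
m^*=\ind_{E^*},\qquad E^*:=\{\eta>0\}.
\end{equation}
The functions $\min(\eta_+/t,1)$ converge to $\ind_{E^*}$ as $t\to0^+$, and their gradients are bounded in $L^1$ by \eqref{Eq:Global}. Hence $E^*$ has finite perimeter.

Let now $d=1$, and suppose that $\{0<m^*<1\}$ has positive measure. For every small $r>0$, there is an admissible $h\not\equiv0$ of zero mean that vanishes outside $I\cap\{0<m^*<1\}$, for some interval $I$ of length $r$. Then $\eta h=0$, and $h=H'$ with $H=0$ outside $I$. By \eqref{Eq:OC2},
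\[
\Big\|H-\int H\Big\|_{L^2}\lesssim\|h\|_{W^{-1,2}}\lesssim\|h\|_*\le\|H\|_{L^1}.
\]
Thus $\|H\|_{L^2}\lesssim\|H\|_{L^1}\le\sqrt r\,\|H\|_{L^2}$, which is false for small $r$.
\end{proof}

\part{Regularity of the free boundary}\label{Pa:Reg}

\section*{Plan of the part}
Let $d\ge2$ and $\mathcal S:=\{\eta=0\}\cap\{\n\eta=0\}$. By \eqref{Eq:E},
\begin{equation}\label{Eq:Inclusions}
\{\eta=0\}\setminus\mathcal S\subset\partial^eE^*\subset\{\eta=0\}.
\end{equation}
We show in turn that $\{\eta=0\}\setminus\mathcal S$ is smooth, that $\mathcal S$ has dimension at most $d-2$, and that $\mathcal S$ is empty when $d=2$.

\section{Regularity at non-critical points}

\begin{proposition}\label{Pr:Regular}
The set $\{\eta=0\}\setminus\mathcal S$ is a $\Cc^{1,\gamma}$ hypersurface for every $\gamma\in(0;1)$. Under \eqref{H4}, it is $\Cc^{2,\gamma}$.
\end{proposition}

We use the Schauder theorem in divergence form \cite[Chapter 5]{GM}: if $u\in W^{1,2}$ is a weak solution of $\n\cdot(a\n u)=\n\cdot F$ in a ball, with $a,F\in\Cc^{0,\gamma}$ and $\inf a>0$, then $u\in\Cc^{1,\gamma}_{\mathrm{loc}}$.

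\begin{proof}[Proof of Proposition \ref{Pr:Regular}]
We write $\eta_i:=\partial_i\eta$ and work in a small ball centred at a point of $\{\eta=0\}\setminus\mathcal S$. After a rotation, $\inf\eta_d>0$ in this ball. By the implicit function theorem, $\{\eta=0\}$ is locally a graph $x_d=\varphi(x')$ with $\varphi\in\Cc^{1,\gamma}$, and
\begin{equation}\label{Eq:Graph}
\partial_i\varphi(x')=-\frac{\eta_i}{\eta_d}\big(x',\varphi(x')\big),\qquad i<d.
\end{equation}

Assume \eqref{H4}. By Theorem \ref{Th:OC} and \eqref{Eq:E},
\begin{equation}\label{Eq:FB}
-\Delta\eta=2\lambda\ind_{\{\eta>0\}}+\beta,\qquad\beta:=2\eta_++b,
\end{equation}
and $\beta\in\Cc^{0,\gamma}$. The identity
\[
\n\cdot(\eta_d\n\eta_i-\eta_i\n\eta_d)=\partial_i(\eta_d\Delta\eta)-\partial_d(\eta_i\Delta\eta)
\]
holds for smooth functions, hence in the sense of distributions for $\eta\in W^{2,2}$. The discontinuous term of \eqref{Eq:FB} does not contribute to its right-hand side, because
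\[
\partial_i(\eta_d\ind_{\{\eta>0\}})=\partial_i\partial_d\eta_+=\partial_d(\eta_i\ind_{\{\eta>0\}}).
\]
Therefore $\eta_i/\eta_d\in W^{1,2}$ solves
\[
\n\cdot\Big(\eta_d^2\,\n\frac{\eta_i}{\eta_d}\Big)=\partial_d(\beta\eta_i)-\partial_i(\beta\eta_d).
\]
By the Schauder theorem, $\eta_i/\eta_d\in\Cc^{1,\gamma}_{\mathrm{loc}}$, and \eqref{Eq:Graph} gives $\varphi\in\Cc^{2,\gamma}$.
\end{proof}

\section{Regularity in any dimension}

\begin{proof}[Proof of Theorem \ref{Th:Main}, Point (2)]
In view of \eqref{Eq:Inclusions} and Proposition \ref{Pr:Regular}, only the dimension of $\mathcal S$ remains to be estimated. Fix $\gamma\in(0;1)$. For small $r>0$, take a maximal family of disjoint balls of radius $r$ centred on $\mathcal S$, and let $N$ be their number. As $\eta\in\Cc^{1,\gamma}$, we have $|\eta|\lesssim r^{1+\gamma}$ in each of them, and \eqref{Eq:Global} gives $Nr^d\lesssim r^{1+\gamma}$. By maximality, $\mathcal S$ is covered by $N\lesssim r^{-(d-1-\gamma)}$ balls of radius $2r$. Its upper Minkowski dimension is thus at most $d-1-\gamma$, and we let $\gamma\to1$.
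\end{proof}

\section{Regularity in the two-dimensional case}

\begin{proof}[Proof of Theorem \ref{Th:Main}, Point (3)]
Let $d=2$, and suppose that $\mathcal S$ contains a point, which we take as the origin. Set $M:=1+\|\Delta\eta\|_{L^\infty}$.

\emph{Step 1: $\eta$ has a zero on every small circle centred at $0$.} Suppose that $\eta$ does not vanish on $\partial\B(0;r)$. The harmonic function $H$ in $\B(0;r)$ that agrees with $\eta$ on this circle then has a constant sign. By the maximum principle, $|\eta-H|\le Mr^2$ in $\B(0;r)$, and in particular $|H(0)|\le Mr^2$. The Harnack inequality gives $|H|\le3Mr^2$ in $\B(0;r/2)$, so that
\[
\B(0;r/2)\subset\{|\eta|\le4Mr^2\}.
\]
If $r$ is small, \eqref{Eq:Local} with $\e=1/(8M)$ yields $\pi r^2/4\le r^2/2$, which is false.

\emph{Step 2: contradiction with \eqref{Eq:Global}.} We first recall the classical log-Lipschitz bound on $\n\eta$. In a fixed disc $D$ centred at $0$, the function $\eta$ is the sum of a harmonic function and of the logarithmic potential of $\ind_D\Delta\eta$. Since $\n\eta(0)=0$, we have, for small $x\neq0$,
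\[
|\n\eta(x)|\lesssim|x|+\int_D\left|\frac{x-y}{|x-y|^2}+\frac{y}{|y|^2}\right|dy=|x|+\int_D\frac{|x|\,dy}{|y|\,|x-y|}\lesssim|x|\,\big|\ln|x|\big|.
\]
Hence there are $K>0$ and $r_0\in(0;\frac12)$ such that, on each circle $\partial\B(0;r)$ with $r<r_0$, the function $\eta$ has a zero and $|\n\eta|\le Kr|\ln r|$. Starting from this zero, we find an arc of length $\min\big(2\pi r,\,t/(Kr|\ln r|)\big)$ on which $|\eta|\le t$. By polar coordinates and monotone convergence,
\[
\frac{|\{|\eta|\le t\}|}{t}\ge\int_0^{r_0}\min\Big(\frac{2\pi r}{t},\frac1{Kr|\ln r|}\Big)dr\underset{t\to0^+}\longrightarrow\int_0^{r_0}\frac{dr}{Kr|\ln r|}=+\infty.
\]
This contradicts \eqref{Eq:Global}.

Thus $\mathcal S=\emptyset$. By \eqref{Eq:Inclusions} and Proposition \ref{Pr:Regular}, $\partial^eE^*=\{\eta=0\}$ is a compact one-dimensional submanifold of $\mathbb T^2$ without boundary, with the stated regularity. It is therefore a finite union of disjoint simple closed curves.
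\end{proof}

\appendix
\part*{Appendix}

\section{Two examples concerning the assumptions}\label{Ap:Examples}
The following examples justify Remark \ref{Re:Assumptions}. They are not used in the proof of Theorem \ref{Th:Main}.

\subsection{Strict monotonicity must hold along the states}
Let $Q(x,u):=-a(x)e^u$, with $a$ smooth, positive and non-constant. Let $\theta_1$ and $\bar\theta$ be the states of the constant controls $1$ and $m_0$. The function $\theta_1$ is not constant, and $\bar\theta\to\theta_1$ uniformly as $m_0\to1$. We can therefore fix $m_0<1$ such that $\max\bar\theta>\min\theta_1$. Define
\[
j(x,u):=\big(u-\theta_1(x)\big)_+^3-\big(\bar\theta(x)-u\big)_+^3.
\]
Then $\partial_uj\ge0$. Every constant $u$ satisfies $u>\min\theta_1$ or $u<\max\bar\theta$, so $\partial_uj(\cdot,u)>0$ on a set of positive measure. However, the comparison principle gives $\theta_m\le\theta_1$ for all $m\in\mathcal M$, whence $J(m)\le0=J(m_0)$. The constant control $m_0$ thus solves \eqref{Eq:Pc}, and it is not a characteristic function.

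\subsection{Bounded data do not give $\Cc^{2,\gamma}$ boundaries}
Let $d=2$, $Q(x,u):=-e^u$ and $j(x,u):=(a_1(x_1)+a_2(x_2))u$, where $a_1,a_2$ are periodic with values in $[1;2]$. We choose $a_1$ with a jump at each rational point, and $a_2$ continuous but H\"older continuous on no interval. Assumptions \eqref{H1}--\eqref{H3} hold, and \eqref{Eq:Pc} has a solution by the direct method. By Theorem \ref{Th:Main}, $\partial^eE^*$ is a non-empty union of $\Cc^1$ curves.

Suppose that an open arc $\Gamma\subset\partial^eE^*$ is $\Cc^{2,\gamma}$. The signed distance $\ell$ to $\Gamma$, counted positively in $E^*$, is then $\Cc^{2,\gamma}$ near $\Gamma$, and $\Delta(\ell_+^2)=2\,\ind_{E^*}+2\ell_+\Delta\ell$. Let $A_i''=a_i$. By \eqref{Eq:b} and \eqref{Eq:FB}, the function
\[
\eta+\lambda\ell_+^2+A_1(x_1)+A_2(x_2)
\]
has a $\Cc^{0,\gamma}$ Laplacian near $\Gamma$, so it is $\Cc^{2,\gamma}$ there. Consequently, $A_1(x_1)+A_2(x_2)$ is $\Cc^{2,\gamma}$ along $\Gamma$.

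If $\Gamma$ has a non-vertical tangent, part of it is a graph over the $x_1$ axis. Since $A_2\in\Cc^2$, it follows that $A_1$ is $\Cc^2$ on an interval, contrary to the choice of $a_1$. Otherwise $\Gamma$ is a vertical segment and $A_2$ is $\Cc^{2,\gamma}$ on an interval, contrary to the choice of $a_2$. Hence no arc of $\partial^eE^*$ is $\Cc^{2,\gamma}$.

\end{document}
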